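\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\NDP}{\textsf{NDP}\xspace}
\newcommand{\EDP}{\textsf{EDP}\xspace}
\newcommand{\NDPgrid}{\textsf{NDP-Grid}\xspace}
\newcommand{\yi}{\textnormal{\textsc{Yes-Instance}}\xspace}
\newcommand{\noi}{\textnormal{\textsc{No-Instance}}\xspace}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\RTIME}{\mathsf{RTIME}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\mset}{\mathcal{M}}
\newcommand{\bset}{\mathcal{B}}
\newcommand{\gset}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of Almost Polynomial Hardness\\ of Node-Disjoint Paths in Grids}
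\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Node-Disjoint Paths (\NDP) problem asks to connect as many given pairs of vertices of an $n$-vertex graph as possible, by paths that have no vertex in common. Chuzhoy, Kim and Nimavat proved that, already in grids, \NDP is $2^{\Omega(\log^{1-\eps}n)}$-hard to approximate unless $\NP$ has quasi-polynomial time algorithms, and $n^{\Omega(1/(\log\log n)^2)}$-hard unless $\NP$ has $2^{n^\delta}$-time algorithms for all $\delta>0$. They obtained the same bounds for \NDP and for Edge-Disjoint Paths in walls. Their proof is an adaptive Cook reduction that passes through a graph partitioning problem.

We give a much shorter proof of all these results, by one explicit deterministic Karp reduction. In the completeness analysis, all paths are pieces of translates of a single path. The soundness analysis combines the planar separator theorem with a random walk on the constraint graph of a repeated $3$-coloring game. Since the reduction produces a gap, the bounds also apply to estimating the value of the optimal solution.
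\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the Node-Disjoint Paths (\NDP) problem consists of an undirected graph on $n$ vertices and a set $\mset$ of \emph{demand pairs}. Each pair is made of a \emph{source} vertex and a \emph{destination} vertex, called its \emph{terminals}; a vertex may be a terminal of several pairs. A path \emph{routes} a pair if it connects its two terminals. We wish to route as many pairs as possible by paths that have no vertex in common. The restriction of the problem to square grids is denoted by \NDPgrid. In the Edge-Disjoint Paths (\EDP) problem, the paths may have common vertices but no common edges.

For a constant number of demand pairs, \NDP can be solved in polynomial time~\cite{RS}. In general it has an $O(\sqrt n)$-approximation~\cite{KS}, and so does \EDP~\cite{CKS}. The factor improves to $\tilde O(n^{1/4})$ for \NDP in grids and for \EDP in walls~\cite{CK}. Under quasi-polynomial time complexity assumptions, the two general problems were shown to be hard to approximate within $\Omega(\log^{1/2-\eps}n)$~\cite{ACGKTZ}, and later within $2^{\Omega(\sqrt{\log n})}$~\cite{CKN17}. Chuzhoy, Kim and Nimavat~\cite{CKN} then raised the lower bound to an almost polynomial one, and showed that it holds even in grids and walls. Their argument is long, and we are not aware of a different one. The purpose of this paper is to give a short proof of their result.

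\paragraph{Other Related Work.}
The proof of~\cite{CKN} is also presented in Nimavat's thesis~\cite{Nim}. Chuzhoy, Dalirrooyfard, Grinberg and Tan~\cite{CDGT} adapted its Cook reduction to obtain conditional hardness for Densest $k$-Subgraph, and studied the related partitioning problems. Chekuri, Naves, Poremba and Shepherd~\cite{CNPS} used the result for walls to prove hardness of maximum uncrossed multiflow. When all sources lie on the boundary of the grid, \NDPgrid is easier, and has a $2^{\tilde O(\sqrt{\log n})}$-approximation~\cite{CKN18}.

\paragraph{Our Results and Techniques.}
We reprove the two main theorems of~\cite{CKN}.

\begin{theorem}\label{thm:NDP}
The following hold for \NDP, both on square grids and on walls.
\begin{itemize}
\item If $\NP\not\subseteq\DTIME(n^{\poly\log n})$, then for every constant $\eps>0$, no polynomial-time algorithm achieves approximation factor $2^{O(\log^{1-\eps}n)}$.
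\item If $\NP\not\subseteq\DTIME(2^{n^\delta})$ for some constant $\delta>0$, then for some constant $c'>0$, no polynomial-time algorithm achieves approximation factor $n^{c'/(\log\log n)^2}$.
\end{itemize}
With $\RTIME$ in place of $\DTIME$, both conclusions extend to randomized algorithms.
\end{theorem}

\begin{theorem}\label{thm:EDP}
All assertions of Theorem~\ref{thm:NDP} also hold for \EDP on walls.
\end{theorem}

The theorem statements in~\cite{CKN} write the second exponent as $O(1/(\log\log n)^2)$. As their abstract and proof make clear, this refers to a suitable positive constant $c'$, as above. Our comparisons of technical details are with the 2017 arXiv version of their paper.

We keep the general plan of~\cite{CKN}. It starts from a repeated two-prover game for $3$-coloring, with $h$ constraints. Every query--answer pair is represented by a block of roughly $h$ vertices of the grid, and consistent answers are joined by demand pairs, which share their terminals. A valid coloring gives, by symmetry, many perfect strategies that together use all blocks, and these give a large routing. Conversely, planar separators break any routing into clusters of roughly $h$ demand pairs, and one tries to turn a cluster into a strategy by choosing answers at random. All these ideas, and the passage from \NDP to \EDP in walls, are due to~\cite{CKN}. We make three changes.

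The first change removes the Cook reduction. A cluster may contain many answers to few queries, and then it gives no useful strategy. In that event, the algorithm of~\cite{CKN} uses the clusters to cut the constraint graph into pieces, and builds new routing instances for the pieces. We prevent the event instead. In each repetition, with probability $1/7$, our verifier asks about two independent random vertices. A random walk on the constraint graph then mixes in $O(\log n)$ steps. A dense cluster can follow such a walk with noticeable probability, so it must be spread over many constraints. Adding trivial constraints to gain expansion is a familiar device (see, e.g.,~\cite{Dinur}), and rounds with independent queries appear in the games of Feige and Kilian~\cite{FK}. The walk argument is a version of the standard fact that rapid mixing forces small sets to expand.

The second change is in the placement of the terminals. We number the constraints, and put the terminal for constraint $e$ at position $e$ of its block, leaving most positions unused. A single path and its horizontal translates then route everything. This replaces the random ordering, degree regularization, sparsification and snake routing of~\cite{CKN}, and it works directly in the wall.

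The third change is in the use of planarity. We arrange the terminals of a block on concentric squares, and apply the planar separator theorem to the union of these squares and the routing paths. This is the way Fox and Pach~\cite{FP} separate families of curves, and it avoids graph drawings and the repair of cuts.

We rely on the same three external theorems as~\cite{CKN}: the hardness of 3COL(5), parallel repetition, and the planar separator theorem. No lemma of~\cite{CKN} is assumed.

\paragraph{Organization.}
Section~\ref{sec:prelims} contains the preliminaries and the two-prover game. In Section~\ref{sec:hardness} we state the reduction and derive the hardness of \NDPgrid from it. The reduction is described and analyzed in Section~\ref{sec:reduction}. Walls are treated in Section~\ref{sec:walls}.

\section{Preliminaries}\label{sec:prelims}

Logarithms are in base $2$.

\paragraph{Grid and Wall Graphs.}
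The \emph{square grid} $\hat G$ of side $\Lambda$ has a vertex $(i,j)$ for every row $1\le i\le\Lambda$ and column $1\le j\le\Lambda$. Two vertices are adjacent if they agree in one coordinate and differ by $1$ in the other. For even $\Lambda$, the corresponding \emph{wall} $\hat G'\subseteq\hat G$ is obtained by keeping all horizontal edges, keeping the vertical edge between $(i,j)$ and $(i+1,j)$ only when $i\equiv j\pmod 2$, and deleting the vertices of degree $1$. Only corners of the grid are deleted.

\paragraph{Planar Separators.}
We use the weighted form of the theorem of Lipton and Tarjan.

\begin{theorem}[\cite{LT79}]\label{thm:separator}
Let $\Gamma$ be a planar graph with non-negative vertex weights of total weight $W$. There is a partition $(A,Z,B)$ of $V(\Gamma)$ such that no edge joins $A$ to $B$, each of $A,B$ has weight at most $2W/3$, and $|Z|\le\sqrt{8|V(\Gamma)|}$.
\end{theorem}

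\paragraph{The 3COL(5) Problem.}
The input is a $5$-regular graph $G=(V,E)$; from now on, $n=|V|$. A coloring $\chi:V\to\Z_3$ is \emph{valid} if no edge is monochromatic. We call $G$ a \yi if it has a valid coloring, and a \noi if every coloring leaves at least an $\eps_0$-fraction of the edges monochromatic, where $\eps_0$ is the following constant.

\begin{theorem}[\cite{FHKS}]\label{thm:3col}
For some constant $\eps_0>0$, it is $\NP$-hard to distinguish a \yi of 3COL(5) from a \noi.
\end{theorem}

\paragraph{A Two-Prover Protocol.}
Let $\bset$ be the multiset of $7n^2$ ordered pairs of vertices that consists of:
\begin{itemize}
\item one copy of every pair $(u,v)\in V\times V$;
\item $n$ further copies of $(v,v)$, for every $v\in V$; and
\item $n$ further copies of each of $(u,v)$ and $(v,u)$, for every edge $uv\in E$.
\end{itemize}
Every vertex occurs exactly $7n$ times in each of the two coordinates. In the game $\gset$, the verifier draws $(u,v)$ uniformly from $\bset$, and sends $u$ to the first prover and $v$ to the second. They answer with colors $a,b\in\Z_3$. The verifier rejects if $u=v$ and $a\ne b$, or if $uv\in E$ and $a=b$, and accepts otherwise. The \emph{value} of a game is the largest acceptance probability that the provers can achieve, when each answer depends only on the query of the prover who gives it.

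\begin{observation}\label{obs:base}
If $G$ is a \noi, then the value of $\gset$ is at most $1-\eps_0/7$.
\end{observation}

\begin{proof}
Let $f,g:V\to\Z_3$ be the two strategies, and suppose they differ on an $\eta$-fraction of $V$. For a random oriented edge $(u,v)$, we have $f(u)=f(v)$ with probability at least $\eps_0$. Since $G$ is regular, $f(v)\ne g(v)$ with probability $\eta$. So the verifier rejects with probability at least $\frac17\eta+\frac57\max\{0,\eps_0-\eta\}\ge\eps_0/7$.
\end{proof}

\paragraph{Parallel Repetition.}
In the $\ell$-fold repetition of a game, the verifier draws $\ell$ independent pairs of queries, sends each prover its $\ell$ queries at once, and accepts iff the answers are accepted in every coordinate.

\begin{theorem}[\cite{Raz}]\label{thm:raz}
For all $\eps>0$ and $q\ge2$ there is $\gamma>0$ with the following property. If a two-prover game has at most $q$ possible answers for each prover and value at most $1-\eps$, then for every $\ell\ge1$, its $\ell$-fold repetition has value at most $2^{-\gamma\ell}$.
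\end{theorem}

Fix an integer $1\le\ell\le n$, and let $\gset^\ell$ be the $\ell$-fold repetition of $\gset$. By Observation~\ref{obs:base}, if $G$ is a \noi, then $\gset^\ell$ has value at most $2^{-\gamma\ell}$ for an absolute constant $\gamma>0$.

\paragraph{The Constraint Graph.}
We describe $\gset^\ell$ by a bipartite multigraph $H$. Its sides $X$ and $Y$ are disjoint copies of $V^\ell$, whose elements are the \emph{queries}. Each element $((u_1,v_1),\ldots,(u_\ell,v_\ell))$ of $\bset^\ell$, counted with multiplicity, gives an edge between $(u_1,\ldots,u_\ell)\in X$ and $(v_1,\ldots,v_\ell)\in Y$. The edges are called \emph{constraints}. The verifier picks a uniformly random constraint, and answers $a,b\in\Z_3^\ell$ \emph{satisfy} it if they are accepted. We use the following parameters throughout:
\[
N=n^\ell,\qquad d=(7n)^\ell,\qquad h=Nd,\qquad r=3^\ell,\qquad k=\lceil10\log n\rceil+1.
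\]
Thus $H$ is $d$-regular, it has $N$ queries on each side and $h$ constraints, and each query has $r$ possible answers. We identify the constraints with the integers $1,\ldots,h$.

The next observation is the only reason for including all of $V\times V$ in $\bset$. A \emph{random walk} in $H$ traverses, at each step, an edge chosen uniformly among the $d$ edges at its current query.

\begin{observation}\label{obs:mixing}
For every starting query and every constraint $e$, the probability that the $k$th edge of the random walk is $e$ is at most $3/h$.
\end{observation}

\begin{proof}
Let $J$ be the $n\times n$ matrix with all entries $1/n$, and let $Q=(I+A_G)/6$, where $A_G$ is the adjacency matrix of $G$. The $\ell$ coordinates of the walk are independent, and each has transition matrix $P=\frac17J+\frac67Q$, in both directions between $X$ and $Y$. Since $Q$ is doubly stochastic, $JQ=QJ=J^2=J$, and so
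\[
P^{k-1}=\bigl(1-(6/7)^{k-1}\bigr)J+(6/7)^{k-1}Q^{k-1}.
\]
As $(6/7)^{10}<1/4$, every entry of this matrix is at most $1/n+1/n^2$. Hence, after $k-1$ steps, the walk is at any given query with probability at most $(1+1/n)^\ell/N\le3/N$. Only one endpoint of $e$ lies on the side reached at that time, and from there $e$ is chosen with probability $1/d$.
\end{proof}

\section{The Hardness Proof}\label{sec:hardness}

The following theorem summarizes the reduction.

\begin{theorem}\label{thm:reduction}
There are a constant $c>0$ and a deterministic algorithm that, given an $n$-vertex instance $G$ of 3COL(5) and an integer $1\le\ell\le n$, constructs in time $n^{O(\ell)}$ an instance $(\hat G,\mset)$ of \NDPgrid. The grid $\hat G$ has even side and $n^{\Theta(\ell)}$ vertices, all terminals belong to the wall $\hat G'$, and:
\begin{itemize}
\item if $G$ is a \yi, then $rh$ demand pairs can be routed by node-disjoint paths in the wall $\hat G'$, and hence in $\hat G$;
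\item if $G$ is a \noi, then at most $4rh\cdot2^{-c\ell/\log n}$ demand pairs can be routed by node-disjoint paths in $\hat G$.
\end{itemize}
\end{theorem}

We prove it in Section~\ref{sec:reduction}, and first deduce Theorem~\ref{thm:NDP} for grids. Let $\alpha=2^{c\ell/\log n}/36$; the constant $36$ leaves room for Section~\ref{sec:walls}. The optimum is at least $rh$ for a \yi and at most $rh/\alpha$ for a \noi. Suppose a polynomial-time algorithm has approximation factor less than $\alpha$ on graphs with $\nu=|V(\hat G)|$ vertices. We run it on $(\hat G,\mset)$, and accept iff it returns a feasible routing of more than $rh/\alpha$ pairs. This distinguishes the two cases in time $n^{O(\ell)}$. A \noi is never accepted, so a randomized algorithm gives a test with one-sided error, and $\RTIME$ then replaces $\DTIME$ below.

\paragraph{Running Time and the Hardness Factor.}
Note that $\log\nu=\Theta(\ell\log n)$. We may assume that $n$ is large, since graphs of bounded size can be handled by exhaustive search.

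For the first assertion, choose an integer $p\ge2$ with $2/(p+1)<\eps$, and let $\ell=\lceil\log^pn\rceil$. Then
\[
\log\alpha=\Theta(\log^{p-1}n)=\Theta\bigl((\log\nu)^{1-2/(p+1)}\bigr)=\omega(\log^{1-\eps}\nu).
\]
The test runs in quasi-polynomial time. By Theorem~\ref{thm:3col}, a $2^{O(\log^{1-\eps}\nu)}$-approximation would therefore give $\NP\subseteq\DTIME(n^{\poly\log n})$.

For the second assertion, we may assume that $\delta\le1$. Fix a language in $\NP\setminus\DTIME(2^{n^\delta})$. Theorem~\ref{thm:3col} maps its inputs of length $m$ to graphs with $n\le m^b$ vertices, for some constant $b\ge1$. Let $\ell=\lceil n^{\delta/(2b)}\rceil$. Then $\log\log\nu=\Theta(\log n)$, and so
\[
\log\alpha=\Theta(\ell/\log n)=\Theta\bigl(\log\nu/(\log\log\nu)^2\bigr).
\]
For a small enough constant $c'>0$, a $\nu^{c'/(\log\log\nu)^2}$-approximation would decide the language in time $2^{O(m^{\delta/2}\log m)}=o(2^{m^\delta})$, a contradiction.

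\section{From 3COL(5) to \NDPgrid}\label{sec:reduction}

This section contains the proof of Theorem~\ref{thm:reduction}.

\subsection{The Construction}

Let $\sigma=2rh$, and let $\hat G$ be the square grid of side $(2rN+1)\sigma$. There is one \emph{block} for each pair $(x,a)$ of a query $x\in X\cup Y$ and an answer $a\in\Z_3^\ell$. Number the blocks $1,\ldots,2rN$ arbitrarily. Block $j$ has a \emph{center} and $h$ \emph{slots}, all in row $j\sigma$:
\[
\text{the center is }(j\sigma,\,2\sigma),\qquad\text{and slot $e$ is }(j\sigma,\,2\sigma+2e)\quad\text{for }1\le e\le h.
\]
For every constraint $e$, with endpoints $x\in X$ and $y\in Y$, and for all answers $a,b$ that satisfy it, $\mset$ contains the demand pair
\[
\bigl(\text{slot $e$ of block }(x,a),\ \ \text{slot $e$ of block }(y,b)\bigr).
\]
We say that this pair \emph{represents} $e$ and \emph{uses} the blocks $(x,a)$ and $(y,b)$.

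This is the whole construction. The grid has $n^{\Theta(\ell)}$ vertices, the running time is $n^{O(\ell)}$, and no slot is a corner, so all terminals belong to $\hat G'$. Call a set $F\subseteq\mset$ \emph{routable} if it can be routed by node-disjoint paths in $\hat G$. The pairs of a routable set have distinct terminals. Since a source is determined by $e$ and $a$, a routable set has at most $rh$ pairs.

\subsection{From Coloring to Routing}

\begin{lemma}\label{lem:yes}
If $G$ is a \yi, then $rh$ demand pairs can be routed by node-disjoint paths in $\hat G'$.
\end{lemma}

\begin{proof}
Let $\chi$ be a valid coloring, and apply it to queries coordinate by coordinate. The \emph{shift} of a block $(x,a)$ is $a-\chi(x)\in\Z_3^\ell$. Number the possible shifts $0,\ldots,r-1$, and let $z_j$ be the number of the shift of block $j$.

Choose integers $\pi(i)\in[\sigma,2\sigma]$, for the rows $\sigma\le i\le2rN\sigma$, such that
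\[
|\pi(i+1)-\pi(i)|=1\ \text{ for all }i,\qquad\text{and}\qquad\pi(j\sigma)=2\sigma-2hz_j\ \text{ for every block }j.
\]
This is possible because the prescribed values are even numbers in $(\sigma,2\sigma]$, and $\sigma$ is even: move straight to the next prescribed value, and spend the remaining steps decreasing and increasing by $1$ alternately. Note that $\pi(i)\equiv i\pmod2$.

For $1\le w\le rh$, let $P_w$ be the path that visits the vertices $(i,\pi(i)+2w)$ in order, passing from each to the next by a vertical edge followed by a horizontal edge. It stays between columns $\sigma$ and $3\sigma$, and by the parity of $\pi(i)$ its vertical edges belong to the wall. In every row it occupies at most two consecutive vertices. The paths $P_w$ are horizontal translates of one another by non-zero even amounts, so they are node-disjoint.

Write $w=zh+e$, with $0\le z<r$ and $1\le e\le h$. If $z_j=z$, then $\pi(j\sigma)+2w=2\sigma+2e$. In other words, $P_w$ contains slot $e$ of every block whose shift has number $z$. Let $\zeta\in\Z_3^\ell$ be this shift, and let $x,y$ be the endpoints of $e$. The answers $\chi(x)+\zeta$ and $\chi(y)+\zeta$ satisfy $e$, since $\chi$ is valid and the verifier only tests colors for equality. Hence slot $e$ of $(x,\chi(x)+\zeta)$ and slot $e$ of $(y,\chi(y)+\zeta)$ form a demand pair, and a sub-path of $P_w$ routes it.
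\end{proof}

\subsection{From Routing to Partitioning}

Let $K=2^{18}$.

\begin{lemma}\label{lem:partition}
Every routable set $F$ has disjoint subsets, called \emph{clusters}, such that each cluster has at most $Kh$ pairs, no block is used by two clusters, and the clusters together contain at least $|F|/2$ pairs.
\end{lemma}

The lemma follows from the next claim by the usual recursion~\cite{LT80}.

\begin{claim}\label{clm:split}
Every routable set $F$ of $m$ pairs has a partition $(F_0,F_1,F_2)$ such that $|F_0|\le32\sqrt{mh}$, $|F_1|,|F_2|\le2m/3$, and no block is used by both $F_1$ and $F_2$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Start with the single cluster $F$. While some cluster has $m>Kh$ pairs, apply Claim~\ref{clm:split} to it, discard $F_0$, and replace the cluster by $F_1$ and $F_2$. Pay for $F_0$ by charging $32\sqrt{h/m}$ to each of the $m$ pairs. The clusters in which a given pair is charged, listed from last to first, have sizes at least $Kh,\frac32Kh,(\frac32)^2Kh,\ldots$. So its total charge is at most $\frac{32}{\sqrt K}\sum_{i\ge0}(2/3)^{i/2}<\frac6{16}<\frac12$.
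\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:split}]
Fix node-disjoint paths routing $F$. The \emph{ring} of slot $e$ of a block is the cycle of $\hat G$ formed by the vertices at $L_\infty$-distance exactly $2e$ from the center of the block. It passes through the slot and has $16e\le16h$ vertices. The centers are at least $\sigma\ge6h$ apart and at least $\sigma-1$ from the boundary, so all rings fit in the grid, and rings of distinct slots are disjoint.

For $f\in F$, let $S_f$ be the union of the path routing $f$ and the rings of its two terminals. These subgraphs have three properties.
\begin{enumerate}
\item[(i)] Each $S_f$ is connected.
\item[(ii)] A vertex belongs to at most two of them, as it lies on at most one path and at most one ring.
\item[(iii)] If distinct pairs $f,f'$ use a common block, then $S_f$ and $S_{f'}$ share a vertex of a ring of $f$ or $f'$. Indeed, suppose their terminals in this block are slots $e<e'$, respectively. The path of $f$ starts inside the ring of slot $e'$. It ends in another block, outside this ring, so it meets the ring.
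\end{enumerate}

In the planar graph $\bigcup_fS_f$, a vertex that is on none of the $2m$ rings is an inner vertex of one path, and has degree $2$. Suppress all such vertices. The result is a planar graph $\Gamma$ with at most $32mh$ vertices, in which (i)--(iii) still hold. Give weight $1$ to the $m$ sources and weight $0$ to all other vertices, and let $(A,Z,B)$ be the partition from Theorem~\ref{thm:separator}. Then $|Z|\le16\sqrt{mh}$.

Let $F_0$ consist of the pairs $f$ for which $S_f$ meets $Z$. By (ii), $|F_0|\le32\sqrt{mh}$. By (i), every other $S_f$ lies entirely in $A$ or entirely in $B$; put $f$ in $F_1$ or $F_2$ accordingly. The weight bound gives $|F_1|,|F_2|\le2m/3$, and by (iii) no block is used by both sets.
\end{proof}

\subsection{From Partitioning to a Strategy}

\begin{lemma}\label{lem:strategy}
Let $F$ be a non-empty routable set, and let $\beta=4rh/|F|$. Then the value of $\gset^\ell$ is at least $1/(27K^2\beta^{3k+2})$.
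\end{lemma}

We first complete the proof of Theorem~\ref{thm:reduction}, whose first assertion is Lemma~\ref{lem:yes}. Suppose $G$ is a \noi, and let $F$ and $\beta$ be as above. Since $|F|\le rh$, we have $\beta\ge4$, and so $27K^2\le\beta^{21}$. Also, $3k+23\le45\log n$. Lemma~\ref{lem:strategy} thus gives $2^{-\gamma\ell}\ge\beta^{-45\log n}$. With $c=\gamma/45$, this says that $|F|=4rh/\beta\le4rh\cdot2^{-c\ell/\log n}$, as required.

\begin{proof}[Proof of Lemma~\ref{lem:strategy}]
We find one dense cluster, show that it represents many constraints, and read a strategy from it.

\medskip\noindent\textbf{Step 1 [Finding a dense cluster].}
The clusters given by Lemma~\ref{lem:partition} contain at least $2rh/\beta$ pairs. As long as some block is used by at least one, but fewer than $d/\beta$, of the remaining pairs, delete the pairs that use it. Each of the $2rN$ blocks is treated at most once, so fewer than $2rN\cdot d/\beta=2rh/\beta$ pairs are deleted. Let $C\ne\emptyset$ be what remains of some cluster.

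Call a block \emph{active} if $C$ uses it. No other cluster uses an active block, so every active block is used by at least $d/\beta$ pairs of $C$. For a query $x$, let $L(x)$ be the set of answers $a$ for which $(x,a)$ is active. Each of the at most $Kh$ pairs of $C$ uses one block on each side, so
\begin{equation}\label{eq:lists}
\sum_{x\in X}|L(x)|\le\frac{Kh}{d/\beta}=K\beta N,\qquad\text{and likewise}\qquad\sum_{y\in Y}|L(y)|\le K\beta N.
\end{equation}

\medskip\noindent\textbf{Step 2 [Following a random walk].}
Let $T$ be the set of constraints represented by pairs of $C$, and let $\tau=|T|/h$. Put a token on an active block $(x_0,a_0)$, and start a random walk in $H$ from $x_0$. Suppose the walk is at $x$, the token is on an active block $(x,a)$, and the walk next traverses the constraint $e$ to a query $x'$. If slot $e$ of $(x,a)$ is a terminal of a pair in $C$, move the token to the other block of this pair, which is an active block of the form $(x',a')$. Otherwise the token is lost.

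At least $d/\beta$ pairs of $C$ use $(x,a)$. Their terminals are distinct, so they represent distinct constraints at $x$. Hence, whatever has happened before, the token survives the step with probability at least $1/\beta$. If it survives $k$ steps, then the $k$th edge of the walk is in $T$. By Observation~\ref{obs:mixing},
\begin{equation}\label{eq:spread}
\beta^{-k}\le3\tau.
\end{equation}

\medskip\noindent\textbf{Step 3 [Choosing the answers].}
Independently for each query $x$, choose a uniformly random answer from $L(x)$, or an arbitrary answer if $L(x)=\emptyset$. A constraint in $T$ with endpoints $x,y$ has a satisfying pair of answers in $L(x)\times L(y)$, so it is satisfied with probability at least $1/(|L(x)|\,|L(y)|)$.

Since $H$ is $d$-regular, (\ref{eq:lists}) shows that the sum of $|L(x)|$ over all constraints is at most $K\beta h$. Its average over $T$ is therefore at most $K\beta/\tau$, and the same holds for $|L(y)|$. The function $(s,t)\mapsto1/(st)=\exp(-\ln s-\ln t)$ is convex for $s,t>0$. By Jensen's inequality and~(\ref{eq:spread}), the expected fraction of all constraints that are satisfied is at least
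\[
\tau\cdot\Bigl(\frac{\tau}{K\beta}\Bigr)^2\ \ge\ \frac1{27K^2\beta^{3k+2}}.
\]
Some choice of the answers does at least this well.
\end{proof}

\section{Hardness of \NDP and \EDP on Wall Graphs}\label{sec:walls}

For both problems we use the instance $(\hat G',\mset)$ of Theorem~\ref{thm:reduction}. The only further ingredient is the following observation from~\cite{CKN}, whose proof we include.

\begin{observation}\label{obs:edp}
Among any $m$ edge-disjoint paths of positive length in a wall, there are at least $m/9$ that are node-disjoint.
\end{observation}

\begin{proof}
A wall has maximum degree $3$. So each vertex lies on at most three of the paths, and is an inner vertex of at most one. Two paths can thus meet only at an endpoint of one of them, and the endpoints of a path lie on at most four other paths. The intersection graph of the paths has at most $4m$ edges, and so has average degree at most $8$. By Tur\'an's theorem it has an independent set of size at least $m/9$.
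\end{proof}

If $G$ is a \yi, then $rh$ pairs can be routed in $\hat G'$ by paths that are node-disjoint, and hence edge-disjoint. Suppose $G$ is a \noi. Since $\hat G'\subseteq\hat G$, the \NDP optimum in $\hat G'$ is at most $4rh\cdot2^{-c\ell/\log n}$. By Observation~\ref{obs:edp}, the \EDP optimum is at most $36rh\cdot2^{-c\ell/\log n}=rh/\alpha$. Both problems therefore have the gap used in Section~\ref{sec:hardness}, on a graph with $n^{\Theta(\ell)}$ vertices, and the argument given there applies unchanged. This proves Theorems~\ref{thm:NDP} and~\ref{thm:EDP}.

\begin{thebibliography}{CDGT22}

\bibitem[ACG$^+$10]{ACGKTZ}
M.~Andrews, J.~Chuzhoy, V.~Guruswami, S.~Khanna, K.~Talwar, and L.~Zhang.
Inapproximability of edge-disjoint paths and low congestion routing on undirected graphs.
\emph{Combinatorica}, 30(5):485--520, 2010.

\bibitem[CDGT22]{CDGT}
J.~Chuzhoy, M.~Dalirrooyfard, V.~Grinberg, and Z.~Tan.
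A new conjecture on hardness of low-degree 2-CSP's with implications to hardness of Densest $k$-Subgraph and other problems.
arXiv:2211.05906, 2022.

\bibitem[CK15]{CK}
J.~Chuzhoy and D.~H.~K. Kim.
On approximating node-disjoint paths in grids.
In \emph{Proc.\ APPROX/RANDOM}, 2015.

\bibitem[CKN17]{CKN17}
J.~Chuzhoy, D.~H.~K. Kim, and R.~Nimavat.
New hardness results for routing on disjoint paths.
In \emph{Proc.\ STOC}, 2017. arXiv:1611.05429.

\bibitem[CKN18]{CKN18}
J.~Chuzhoy, D.~H.~K. Kim, and R.~Nimavat.
Improved approximation for node-disjoint paths in grids with sources on the boundary.
arXiv:1805.09956, 2018.

\bibitem[CKN21]{CKN}
J.~Chuzhoy, D.~H.~K. Kim, and R.~Nimavat.
Almost polynomial hardness of node-disjoint paths in grids.
\emph{Theory of Computing}, 17(6):1--57, 2021.
Earlier versions: arXiv:1711.01980 (2017) and \emph{Proc.\ STOC}, 2018.

\bibitem[CKS06]{CKS}
C.~Chekuri, S.~Khanna, and F.~B. Shepherd.
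An $O(\sqrt n)$ approximation and integrality gap for disjoint paths and unsplittable flow.
\emph{Theory of Computing}, 2:137--146, 2006.

\bibitem[CNPS25]{CNPS}
C.~Chekuri, G.~Naves, J.~Poremba, and F.~B. Shepherd.
Uncrossed multiflows and applications to disjoint paths.
arXiv:2511.00254, 2025.

\bibitem[Din07]{Dinur}
I.~Dinur.
The PCP theorem by gap amplification.
\emph{J.~ACM}, 54(3), Article 12, 2007.

\bibitem[FHKS02]{FHKS}
U.~Feige, M.~M. Halld\'orsson, G.~Kortsarz, and A.~Srinivasan.
Approximating the domatic number.
\emph{SIAM J.~Comput.}, 32(1):172--195, 2002.

\bibitem[FK00]{FK}
U.~Feige and J.~Kilian.
Two-prover protocols---low error at affordable rates.
\emph{SIAM J.~Comput.}, 30(1):324--346, 2000.

\bibitem[FP08]{FP}
J.~Fox and J.~Pach.
Separator theorems and Tur\'an-type results for planar intersection graphs.
\emph{Advances in Mathematics}, 219(3):1070--1080, 2008.

\bibitem[KS04]{KS}
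S.~G. Kolliopoulos and C.~Stein.
Approximating disjoint-path problems using packing integer programs.
\emph{Mathematical Programming}, 99:63--87, 2004.

\bibitem[LT79]{LT79}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J.~Appl.\ Math.}, 36(2):177--189, 1979.

\bibitem[LT80]{LT80}
R.~J. Lipton and R.~E. Tarjan.
Applications of a planar separator theorem.
\emph{SIAM J.~Comput.}, 9(3):615--627, 1980.

\bibitem[Nim23]{Nim}
R.~Nimavat.
\emph{Graph Theory and Its Uses in Graph Algorithms and Beyond}.
PhD thesis, Toyota Technological Institute at Chicago, 2023. arXiv:2308.15473.

\bibitem[Raz98]{Raz}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM J.~Comput.}, 27(3):763--803, 1998.

\bibitem[RS95]{RS}
N.~Robertson and P.~D. Seymour.
Graph minors XIII: The disjoint paths problem.
\emph{J.~Combin.\ Theory Ser.~B}, 63(1):65--110, 1995.

\end{thebibliography}
\end{document}
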